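\documentclass[prd,amsmath,amssymb,nofootinbib]{revtex4}
\begin{document}

\title{The $\Lambda(1670)$ triangle singularity at the $K^+K^-$ threshold and the
$f_0(980)$ and $a_0(980)$ line shapes in $\Lambda_c\to pK^+K^-$ and $p\pi^+\pi^-$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We add two missing ingredients to the chiral unitary description of $\Lambda_c$ decays
into a proton and two mesons: the meson-meson rescattering that follows a meson-baryon
interaction, and the negative relative sign of the two CKM factors. The $\Lambda(1670)$
band of $\Lambda_c\to pK^+K^-$ passes through the $K^+K^-$ threshold, so a triangle
singularity merges with this threshold, on top of the $f_0(980)$ and $a_0(980)$. We obtain
the resulting line shape in closed form, with an explicit remainder that is analytic from
868 to 1094~MeV, and we sum the $K^+K^-$ Coulomb interaction to all orders. A narrow
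logarithmic structure at 987~MeV appears also in $p\pi^+\pi^-$ and $p\pi^0\eta$, and its
tail enters $pK_S^0K_S^0$. The central BESIII fit fractions suggest an effect of order
10\%. For point-like production with the correct CKM sign, the isovector $K^+K^-$
intensity at threshold is at least 0.13 of the isoscalar one for every real color factor
$C$. At $C=2$ this ratio is eleven times larger than with the sign used so far. For every
$C\ge0$ the isoscalar $\pi\pi$ amplitude has a zero between 920 and 950~MeV.
\end{abstract}

\maketitle

\section{Introduction}

Three-body decays of the $\Lambda_c$ produce light scalar mesons and excited baryons in
the same Dalitz plot. To learn about the scalars from these decays, one has to know how
the two kinds of final state interaction affect each other.

After measuring the mass distributions of $\Lambda_c\to pK^+K^-$ and
$p\pi^+\pi^-$~\cite{BES16}, the BESIII Collaboration has recently performed an amplitude
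analysis of the first mode~\cite{BES26}. Besides the $\phi$ and the $\Lambda(1405)$, it
finds the fit fractions
\begin{equation}
{\rm FF}[pf_0(980)]=(40\pm16\pm15)\%,\qquad
{\rm FF}[\Lambda(1670)K^+]=(12\pm10\pm8)\%, \label{eq:FF}
\end{equation}
with significances of $3.6\sigma$ and $5.0\sigma$. The Belle Collaboration has seen a
threshold enhancement in $\Lambda_c\to pK^0_SK^0_S$~\cite{Belle}.

In the chiral unitary approach the $f_0(500)$, $f_0(980)$, and $a_0(980)$ are poles of the
coupled-channel meson-meson amplitude~\cite{OO}. Wang {\it et al.}~\cite{Wang} used it to
calculate the $K^+K^-$ and $\pi^+\pi^-$ distributions from a point-like weak vertex. Zhang
{\it et al.}~\cite{Zhang} added the $pK^-$ interaction as a separate term and fitted the
new data. Both works take the two Cabibbo-Kobayashi-Maskawa (CKM) factors with the same
sign and favor a very small $a_0(980)$ contribution. Zhou {\it et al.}~\cite{Zhou} studied
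$pK^0_SK^0_S$ with the $c\to s\bar su$ transition alone, and argued that $\Lambda$
resonances cannot contribute to it. In none of these works, nor in Ref.~\cite{BES26}, does
the kaon emitted by a hyperon rescatter on the other kaon.

That rescattering is a triangle diagram, singular when it can proceed as a classical
process~\cite{CN,GLS}. Its representation as an integral over the resonance mass goes back
to Refs.~\cite{Ait,Pas}, and its relation to the tree diagram to Schmid~\cite{Schmid,DSO}.
The closest application known to us is Ref.~\cite{Liu}, where an $a_0\Lambda\eta$ loop
enhances the $\eta\Lambda$ cusp in $\Lambda_c\to pK^-\pi^+$. Separate expansions about the
threshold and about the triangle singularity, as in Ref.~\cite{WLZ}, do not suffice here,
because the two points coincide.

In this work we derive a form of the loop that holds uniformly through this coincidence,
and use it to obtain the $\Lambda(1670)$ contribution to every meson-meson channel. We
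also correct the CKM sign, which changes the conclusion of Refs.~\cite{Wang,Zhang} on the
$a_0(980)$. Section~II contains the derivations, Sec.~III the consequences for the mass
distributions, and Sec.~IV our conclusions.

\section{Formalism}

We denote the $\Lambda_c$, proton, and charged kaon masses by $M$, $M_p$, and $m$. The
squared mass of the meson pair is $s$, and those of the two meson-proton pairs are $t$ and
$u$, with $t=M^2_{pK^-}$ in $pK^+K^-$. The $p$-wave $\phi$ and $\rho^0$ terms can be added
as in Refs.~\cite{Wang,Zhang} and are not discussed.

\subsection{Weak vertex and $s$-wave final state interactions}

The internal and external $W$ emission diagrams of Ref.~\cite{Wang} produce a proton and
the meson state
\begin{equation}
(1+C)K^+K^-+K^0\bar K^0+\tfrac13\eta\eta
+\zeta\Big[(1+C)\pi^+\pi^-+\tfrac12\pi^0\pi^0+\tfrac13\eta\eta
-\tfrac{2}{\sqrt6}\pi^0\eta+K^0\bar K^0\Big], \label{eq:vertex}
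\end{equation}
up to a common factor that we set to one. Here $C$ is the relative weight of external
emission and $\zeta=V^*_{cd}V_{ud}/(V^*_{cs}V_{us})$. References~\cite{Wang,Zhang} use
$\zeta=+1$. However, CKM unitarity gives
\begin{equation}
\zeta=-1-\frac{V^*_{cb}V_{ub}}{V^*_{cs}V_{us}}=-1+O(10^{-3}).
\end{equation}
The $K^0\bar K^0$ and $\eta\eta$ terms therefore cancel, as in the familiar case of
$D^0\to K^0\bar K^0$~\cite{Pham}. The kaon source is pure $K^+K^-$, with equal $I=0$ and
$I=1$ components.

Let $h_j$ be the coefficient of channel $j$ in Eq.~(\ref{eq:vertex}), multiplied by
$\sqrt2$ for identical mesons. The meson-meson amplitude is $T=[1-VG]^{-1}V$, with kernel
$V$ and two-meson loop functions $G_l$. As usual it is factorized on shell. Sorting the
diagrams by their last interaction~\cite{KT}, we have
\begin{equation}
{\cal A}_j=B_j(t)+\tilde B_j(u)+F_j(s),\qquad
F_j=h_j+\sum_l\big[h_lG_l(s)+J_l(s)\big]T_{lj}(s). \label{eq:amp}
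\end{equation}
The functions $B_j$ and $\tilde B_j$ collect the diagrams that end with a meson-baryon
interaction, and $J_l$ is the meson loop with these functions at the production vertex.
For the channel $K\equiv K^+K^-$,
\begin{equation}
J(s)=i\int\frac{d^4\ell}{(2\pi)^4}
\frac{B(\ell^2)}{[(p_{\Lambda_c}-\ell)^2-m^2+i0][(\ell-p_p)^2-m^2+i0]},
\qquad B=B_K+\tilde B_K . \label{eq:J}
\end{equation}
Reference~\cite{Wang} has $B=J=0$. Reference~\cite{Zhang} has $B\neq0$ but $J=0$.

We assume that $B(t)$ is analytic for ${\rm Im}\,t>0$, is continuous up to the real axis,
and falls like some power of $1/|t|$. A constant at infinity belongs to $h_K$. This class
contains Breit-Wigner forms and also forms with an $\eta\Lambda$ cusp, such as the one seen
by Belle~\cite{cusp}. Baryon spin is treated in Sec.~II\,C.

\subsection{The kaon loop near threshold}

With the K\"all\'en function, put $\lambda=\lambda(s,M^2,M_p^2)$ and $\sigma=s-4m^2$. The
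Dalitz plot is bounded by
\begin{equation}
t_\pm(s)=t_0-\frac{\sigma}{2}\pm\frac12\sqrt{\frac{\sigma\lambda}{s}},\qquad
t_0=\frac{M^2+M_p^2}{2}-m^2=(1676.4~{\rm MeV})^2 . \label{eq:tpm}
\end{equation}
At threshold the $pK^-$ mass is thus fixed to $1676.4$~MeV. The $\Lambda(1670)$ has mass
$M_R\simeq1674$~MeV and width $\Gamma_R\simeq30$~MeV~\cite{PDG}, so its band covers this
point.

Define $\Phi(t)=\int_{t_0}^tB(t')dt'$ and $s_*=m(M^2-M_p^2)/(M-m)=(1094~{\rm MeV})^2$. We
will show that, for ${\rm Im}\,s\ge0$ in the disc $|\sigma|<s_*-4m^2=0.222$~GeV$^2$,
\begin{equation}
J(s)=-\frac{i\,\Phi\big(t_+(s)\big)}{8\pi\sqrt\lambda}+R(s), \label{eq:main}
\end{equation}
where $R$, given in Eq.~(\ref{eq:R}), is analytic in the whole disc. Below threshold
$\sqrt\sigma=i\sqrt{|\sigma|}$. On the real axis the disc covers $868$--$1094$~MeV.

{\it Reduction to two-point functions.} Take first $4m^2<s<s_*$. For $B=1/(\mu-t-i0)$,
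Feynman parameters give $J=-C_0/16\pi^2$, with
\begin{equation}
C_0=\int\frac{d^3x\,\delta(1-\sum x_i)}{\Delta-i0},\qquad \Delta=x^TYx,\qquad
Y=\begin{pmatrix}\mu&y_a&y_b\\ y_a&m^2&y_s\\ y_b&y_s&m^2\end{pmatrix},
\end{equation}
where $2y_a=\mu+m^2-M^2$, $2y_b=\mu+m^2-M_p^2$, and $2y_s=2m^2-s$. The determinant is
\begin{equation}
-\det Y=\frac s4(\mu-t_+)(\mu-t_-)
=m^2(\mu-t_0)^2+(\mu m^2+y_ay_b)\sigma+\frac{\mu}{4}\sigma^2 . \label{eq:det}
\end{equation}
A general $B$ is a superposition of such poles by Cauchy's formula. One integration by
parts then gives
\begin{equation}
J=-\frac1{16\pi^2}\int_{-\infty}^{\infty}\frac{d\mu}{2\pi i}\,\Phi(\mu)\,W(\mu-i0),
\qquad W=-\partial_\mu C_0=\int\frac{x_1}{\Delta^2}. \label{eq:JW}
\end{equation}
Let $I_s$, $I_b$, $I_a$ be the integrals of $1/(\Delta-i0)$ over the edges $x_1=0$,
$x_2=0$, $x_3=0$. Integrate $\partial e^{-\Delta}/\partial x_j$ over the positive octant,
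first for $\Delta>0$ and then by continuation. This gives the standard identity~\cite{BDK}
that $\int(Yx)_j/\Delta^2$ is one half of the integral over the edge $x_j=0$. Inverting
$Y$, we get
\begin{equation}
W=\frac{(m^4-y_s^2)I_s+n_aI_a+n_bI_b}{2\det Y},\qquad
n_a=y_ay_s-m^2y_b,\quad n_b=y_by_s-m^2y_a . \label{eq:W}
\end{equation}

{\it Poles of $W$.} In the decay range $(M_p+m)^2<\mu<(M-m)^2$ introduce positive
rapidities by $y_s=-m^2\cosh\xi$, $y_a=-m\sqrt\mu\cosh\xi_a$, and
$y_b=m\sqrt\mu\cosh\xi_b$. Then
\begin{equation}
I_s=\frac{i\pi-\xi}{m^2\sinh\xi},\qquad
I_a=\frac{i\pi-\xi_a}{m\sqrt\mu\sinh\xi_a},\qquad
I_b=\frac{\xi_b}{m\sqrt\mu\sinh\xi_b}.
\end{equation}
The determinant vanishes in three cases. In each, the numerator of Eq.~(\ref{eq:W})
divided by $m^2\sinh\xi$ is
\begin{equation}
\begin{aligned}
\xi=\xi_a+\xi_b:&\quad -(i\pi-\xi)+(i\pi-\xi_a)-\xi_b=0,\\
\xi=\xi_a-\xi_b:&\quad -(i\pi-\xi)+(i\pi-\xi_a)+\xi_b=0,\\
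\xi=\xi_b-\xi_a:&\quad -(i\pi-\xi)-(i\pi-\xi_a)-\xi_b=-2\pi i .
\end{aligned}
\end{equation}
Only the last case gives a pole. It is the Coleman-Norton configuration, in which the $K^-$
overtakes the $K^+$. The difference $\xi_b-\xi_a$ increases with $\mu$ and vanishes at
$\mu=t_0$. At $\mu=(M-m)^2$ it reaches the value of $\xi$ that corresponds to $s_*$. So the
last case occurs exactly once, at some $\mu>t_0$, and this root is $t_+$ because $t_-<t_0$.
Since $s(t_+-t_-)=2m^2\sinh\xi\,\sqrt\lambda$, the residue of $W$ is $2\pi i/\sqrt\lambda$.

{\it The remainder.} Let $W^c$ be the continuation of $W$ from the decay range into
${\rm Im}\,\mu>0$. It is analytic there and falls like $\ln\mu/\mu^2$. Hence
$\int d\mu\,\Phi\,W^c(\mu+i0)=0$, and we may replace $W$ in Eq.~(\ref{eq:JW}) by
$W(\mu-i0)-W^c(\mu+i0)$. The pole becomes a delta function and gives the first term of
Eq.~(\ref{eq:main}).

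The rest comes from the jumps of $I_a$ and $I_b$. Put $\lambda_{a,b}=4(y_{a,b}^2-\mu m^2)$,
with square roots positive for $\mu<0$ and continued through ${\rm Im}\,\mu>0$. Each zero of
$\Delta$ on an edge contributes $\pi/\sqrt{\lambda_{a,b}}$ to ${\rm Im}\,I_{a,b}$. There is
one zero for $\mu<0$. There are two for $0<\mu<(M-m)^2$ in $I_a$ and for
$0<\mu<(M_p-m)^2$ in $I_b$, and none otherwise. Schwarz reflection gives $I_b^c=I_b^*$ and
$I_a^c=I_a^*+4\pi i/\sqrt{\lambda_a}$ on the real axis. Therefore
$I_a-I_a^c=-2\pi iw_a/\sqrt{\lambda_a}$ and $I_b-I_b^c=2\pi iw_b/\sqrt{\lambda_b}$, and
\begin{gather}
R(s)=\frac1{32\pi^2}\int_{-\infty}^\infty d\mu\,\frac{\Phi(\mu)}{\det Y}
\left[\frac{w_an_a}{\sqrt{\lambda_a}}-\frac{w_bn_b}{\sqrt{\lambda_b}}\right],\label{eq:R}\\
w_a=\theta(-\mu)+2\theta\big(\mu-(M-m)^2\big),\qquad
w_b=\theta(-\mu)+2\theta(\mu)\,\theta\big((M_p-m)^2-\mu\big).\nonumber
\end{gather}
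The weights vanish throughout the decay range.

{\it Analyticity.} The integrand of Eq.~(\ref{eq:R}) is rational in $s$ and falls faster
than $1/|\mu|$ by a power. It is therefore enough to exclude zeros of $\det Y$. For real
$s$ in the disc, $t_\pm$ are either nonreal or inside the decay range, where the weights
vanish. As a quadratic in $\sigma$, Eq.~(\ref{eq:det}) has discriminant
$\lambda_a\lambda_b/16$. Nonreal zeros thus need $|\sqrt\mu-M|<m$ or $|\sqrt\mu-M_p|<m$,
and they have $|\sigma|=2m|\mu-t_0|/\sqrt\mu$. This exceeds $s_*-4m^2$ on the first
interval and $0.52$~GeV$^2$ on the second. So $R$ is analytic in the disc.

The same argument shows that $t_+(s)$ is never real in the upper half of the disc. As $t_+$
increases on $(4m^2,s_*)$, we have ${\rm Im}\,t_+>0$ in that half. Both sides of
Eq.~(\ref{eq:main}) are then analytic there and agree on a boundary interval. The equality
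extends to the half-disc and to the real axis below threshold, which completes the
derivation.

\subsection{The $\Lambda(1670)$ pole and the Coulomb interaction}

For $B=b/(\mu_R-t)$ with $\mu_R=M_R^2-iM_R\Gamma_R$, we have $\Phi(t_+)=bL(s)$, where
\begin{equation}
L(s)=\ln\frac{\mu_R-t_0}{\mu_R-t_+(s)}\simeq-\ln\Big(1-\frac{ik}{\kappa}\Big),\qquad
\kappa=\frac{i(\mu_R-t_0)}{2p}=(17.6-2.8i)~{\rm MeV}. \label{eq:L}
\end{equation}
Here $k=\sqrt\sigma/2$, and $p=1.427$~GeV is the proton momentum in the $K^+K^-$ frame at
threshold. The second form of $L$ holds for $|k|\ll m$.

Spin does not change $L$. A spin-$1/2$ propagator adds a numerator linear in $\ell^\mu$.
The part of $\ell$ orthogonal to $p_{\Lambda_c}$ and $p_p$ integrates to zero. The rest is
linear in the three inverse propagators, with coefficients whose only denominator is
$\lambda$~\cite{PV}. Cancelling a kaon propagator leaves a term analytic in the disc, and
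cancelling the hyperon propagator leaves a point-like vertex. What remains is the scalar
loop, with $b$ replaced by an analytic coefficient for each helicity.

The scale $|\kappa|$ is only ten times the Bohr momentum $k_B=\alpha m/2=1.80$~MeV, so the
$K^+K^-$ Coulomb force has to be examined. We work to leading order in $k/m$ and
$\kappa/m$, and omit electromagnetic terms that are not enhanced by the small relative
velocity. For relative kaon momentum $\vec q$ we then have $t=t_0+2pq_z$, and
\begin{equation}
B=\frac{\kappa B_0}{\kappa-iq_z}=\kappa B_0\int_0^\infty dr\,e^{-\kappa r}e^{iq_zr},
\qquad B_0=B(t_0)=\frac{ib}{2p\kappa}.
\end{equation}
The kaons are thus created a distance $r\sim11$~fm apart, much as in the post-collision
interaction of atomic physics~\cite{KS}. The loop over $e^{iq_zr}$ is the Green function
$-\chi(r)/(8\pi\sqrt s\,r)$, with $\chi=e^{ikr}$ for free kaons. With the Coulomb force,
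$\chi$ is a Whittaker function~\cite{Hostler},
\begin{equation}
\frac{\chi(r)}r=\frac{\Gamma(1-\nu)W_{\nu,1/2}(2\gamma r)}{r}
=\int_\gamma^\infty dy\,e^{-yr}\Big(\frac{y+\gamma}{y-\gamma}\Big)^\nu,\qquad
\gamma=-ik,\quad\nu=\frac{k_B}\gamma .
\end{equation}
The $r$ integral turns $e^{-yr}$ into $1/(\kappa+y)$. The logarithmic divergence at large
$y$ is independent of $k$ and $\kappa$ and is matched to $R$. Substituting
$v=(y-\gamma)/(y+\gamma)$, we find
$J=-\kappa B_0\,(L_C-\ln\kappa+{\rm const})/(8\pi\sqrt s)$, with
\begin{equation}
L_C=-\ln\Big(1+\frac\gamma\kappa\Big)
+\int_0^1dv\,(v^{-\nu}-1)\Big[\frac1{1-v}-\frac z{1-zv}\Big],\qquad
z=\frac{\kappa-\gamma}{\kappa+\gamma}. \label{eq:LC}
\end{equation}
This function replaces $L$ when $T$ includes the Coulomb force. For $|z|<1$ the integral
equals $\sum_{n\ge1}\nu(1-z^n)/[n(n-\nu)]$, which continues it through the Coulomb levels
$\nu=n$.

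As $k\to0^+$, the power in the $y$ integral becomes $e^{2k_B/y}$, and
\begin{equation}
L_C\to-\gamma_E-\ln\beta-e^{\beta}E_1(\beta),\qquad \beta=2e^{-i\pi}k_B/\kappa ,
\label{eq:LC0}
\end{equation}
with Euler's constant $\gamma_E$ and the exponential integral $E_1$. For a stable hyperon
of mass $\sqrt{t_0}$, that is for $\kappa\to0^+$, the threshold loop without photons
diverges like $\ln\kappa$. With photons, $L_C-\ln\kappa\to i\pi-\gamma_E-\ln2k_B$. The
Coulomb force therefore makes the merged singularity finite.

\section{Results and Discussion}

{\it The structure at 987 MeV.} Using $1+GT=V^{-1}T$ in Eqs.~(\ref{eq:amp}) and
(\ref{eq:main}), we obtain for every final meson pair
\begin{equation}
F_j(s)=\sum_lc_l(s)\,T_{lj}(s)
-\frac{i\,\Phi\big(t_+(s)\big)}{8\pi\sqrt\lambda}\,T_{K^+K^-\to j}(s), \label{eq:F}
\end{equation}
where the $c_l$ have no $K^+K^-$ branch point. The second term is fixed by the hyperon
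amplitude in $\Lambda_c\to pK^+K^-$ and by $T$, with no new parameter or cutoff. No change
of the point-like vertex can imitate it. Indeed, if $B_0\neq0$, then $(FT^{-1})_K$ contains
a term linear in $k$, which the $c_l$ cannot supply. The new term feeds $I=0$ and $I=1$
equally, and it is present in $pK^0_SK^0_S$ even though that mode has no $\Lambda^*$ band.

Let $f_{Kj}=-T_{Kj}/(8\pi\sqrt s)$ at threshold. Without photons, $G_K$ contains
$-ik/(8\pi\sqrt s)$, and Eq.~(\ref{eq:F}) gives
\begin{equation}
F_j(k)=F_j(0)+ik\,f_{Kj}\,\big[F_K(0)+B_0\big]+\dots
\end{equation}
The cusp is proportional to the full $K^+K^-$ amplitude, as unitarity requires. Setting
$J=0$ drops $B_0$ from this relation just where the $\Lambda(1670)$ peaks.

For the pole form, and when one scalar resonance dominates $T$, Eq.~(\ref{eq:F}) multiplies
the usual line shape by
\begin{equation}
|1+\epsilon L(s)|^2,\qquad \epsilon=\kappa f_{KK}\,B_0/F_K(0), \label{eq:eps}
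\end{equation}
up to the smooth variation of $\epsilon$. Table~\ref{tab} shows that ${\rm Re}\,L$ has a
peak a few MeV wide and that ${\rm Im}\,L$ has a step. The values at $0$ and $\pm10$~MeV
form a triangle in the complex plane, with smallest altitude 1.11 and longest side 1.80. To
first order in $\epsilon$, the factor (\ref{eq:eps}) therefore varies among these points by
between $2.2|\epsilon|$ and $3.6|\epsilon|$, whatever the phase of $\epsilon$.

\begin{table}[h]
\caption{The function $L(s)$, from the first form in Eq.~(\ref{eq:L}).}\label{tab}
\begin{tabular}{c|ccccccc}\hline\hline
$\sqrt s-2m$ (MeV)&$-30$&$-10$&$-2$&$0$&$2$&$10$&$30$\\ \hline
${\rm Re}\,L$&$-2.11$&$-1.61$&$-1.02$&$0$&$-0.75$&$-1.37$&$-1.80$\\
${\rm Im}\,L$&$-0.07$&$-0.09$&$-0.09$&$0$&$0.93$&$1.16$&$1.25$\\ \hline\hline
\end{tabular}
\end{table}

The Coulomb force changes only the tip of the structure. Equation~(\ref{eq:LC0}) gives
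$L_C=0.28+0.59i$ at threshold, while the integral in Eq.~(\ref{eq:LC}) has modulus about
0.06 at $\pm10$~MeV.

The remainder varies slowly. Write $R=ib\varrho(s)/(8\pi\sqrt\lambda)$, so that
$J\propto L-\varrho$, and put $\tau=\mu-t_0$. At $s=4m^2$,
\begin{equation}
\partial_s\frac{\sqrt\lambda\;n_{a,b}}{\sqrt{\lambda_{a,b}}\det Y}
=-\frac{\sqrt\lambda}{8m^2}\,\partial_\mu\left\{\sqrt{\lambda_{a,b}}
\left[\frac1{\tau^2}+\frac{\pm2(M^2-M_p^2)-8m^2}{\lambda\tau}\right]\right\},
\end{equation}
with the upper sign for $a$. For $\mu_R\to t_0$ the integrals are then elementary and give
$\varrho'(4m^2)=(1.8+0.2i)$~GeV$^{-2}$. This is a change of 0.04 in 10~MeV, against
1.6--1.8 for $L$.

We can only estimate $|\epsilon|$. We ignore spin and take $F_K=N_f/D_f$, with
$D_f=m_0^2-s-i(g_1\rho_\pi+g_2\rho_K)$ and $\rho_i=(1-4m_i^2/s)^{1/2}$. The parameters are
$m_0=965$~MeV, $g_1=0.165$~GeV$^2$, and $g_2=4.21g_1$~\cite{BES05}. The Dalitz plot
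integrals of $|D_f|^{-2}$ and $|\mu_R-t|^{-2}$ are about 2.1 and 41. The central values in
Eq.~(\ref{eq:FF}) then give
\begin{equation}
|b/N_f|\approx0.12,\qquad |B_0/F_K(0)|\approx0.4,\qquad
|\epsilon|=\frac{g_2}{\sqrt\lambda}\Big|\frac b{N_f}\Big|\approx0.03 .
\end{equation}
The omitted part of the cusp coefficient is thus about 40\% of the part usually kept, and
the $f_0(980)$ line shape is modulated by 7--11\% within $\pm10$~MeV. These figures scale
with the square root of the ratio of the fit fractions, which is still poorly known. The
interference is also reduced if the two mechanisms populate the helicities differently.

{\it The weight of the $a_0(980)$.} We now use the interaction of Ref.~\cite{Wang}, with
$f=93$~MeV, a momentum cutoff of 600~MeV, and averaged masses
$(m_\pi,m_K,m_\eta)=(138.04,495.64,547.86)$~MeV. Label the channels $(\pi\pi)_{I=0}$,
$\eta\eta$, $\pi^0\eta$ by 1, 2, 3, and take the kaon states
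$(K^+K^-\pm K^0\bar K^0)/\sqrt2$ for $I=0,1$. The kernel is
\begin{gather}
f^2V^{I=0}_{KK}=-\tfrac34s,\quad f^2V_{K1}=-\tfrac{\sqrt3}4s,\quad
f^2V_{K2}=-\tfrac1{12}(9s-6m_\eta^2-2m_\pi^2),\nonumber\\
f^2V_{11}=-s+\tfrac12m_\pi^2,\quad f^2V_{12}=-\tfrac{\sqrt3}{6}m_\pi^2,\quad
f^2V_{22}=-\tfrac1{18}(16m_K^2-7m_\pi^2),\\
f^2V^{I=1}_{KK}=-\tfrac14s,\quad
f^2V_{K3}=-\tfrac{\sqrt6}{36}(9s-8m_K^2-m_\pi^2-3m_\eta^2),\quad
f^2V_{33}=-\tfrac13m_\pi^2 .\nonumber
\end{gather}
The loop function, with meson energies $\omega_{1,2}$, is
\begin{equation}
G=\int_0^{q_{\rm max}}\frac{q^2dq}{(2\pi)^2}
\frac{\omega_1+\omega_2}{\omega_1\omega_2\,[s-(\omega_1+\omega_2)^2+i0]} .
\end{equation}
At $s=4m_K^2$ it gives
$16\pi^2(G_K,G_1,G_2,G_3)=(-2.045,\ 0.375-3.017i,\ -0.949,\ -1.040-2.065i)$.

For $J_l=0$, Eq.~(\ref{eq:amp}) is equivalent to $F=h+FGV$. Eliminate the channels $l\neq K$
at each isospin by means of $a=(G^{-1}-V)^{-1}V_{\cdot K}$, with the inverse taken on those
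channels. This gives $F_K=(h_K+h\cdot a)/D_I$, where $D_I=1-G_K(V_{KK}+V_{K\cdot}\,a)$. At
threshold,
\begin{gather}
a_1=-0.350+0.152i,\qquad a_2=0.474,\qquad a_3=0.304+0.619i,\nonumber\\
D_0=-0.295-0.097i,\qquad D_1=0.447-0.376i .
\end{gather}
Now restore the kaon loop through $\hat J=J/G_K$. The $K^+K^-$ amplitude at threshold is
$t^{I=0}+t^{I=1}+B_0-\hat J$, where the terms with the scalar poles are
$t^I=(N_I+\hat J)/2D_I$, and
\begin{equation}
N_0=2+C+\zeta+\frac{2\zeta}{\sqrt3}\Big(C+\frac32\Big)a_1+\frac23(1+\zeta)a_2,\qquad
N_1=C-\zeta-\frac{2\zeta}{\sqrt3}a_3 .
\end{equation}
The tree term has been split by isospin along with the rest. For $\zeta=-1$ and $\hat J=0$
we find
\begin{equation}
{\cal R}\equiv\left|\frac{t^{I=1}}{t^{I=0}}\right|^2
=0.141\,\frac{(C+1.351)^2+0.511}{(C+1.150)^2+0.002}\ \ge\ 0.13
\qquad\text{for all real }C. \label{eq:ratio}
\end{equation}
The bound follows because the fraction has its minimum, 0.93, near $C=-3.9$. For $C=2$ and
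$3$, the values used in Refs.~\cite{Wang} and \cite{Zhang}, we get ${\cal R}=0.167$ and
$0.159$. The same formulas with $\zeta=+1$ give $0.0145$ and $0.038$. The strong
suppression of the $a_0(980)$ in this model is therefore a consequence of the sign.

A moderate hyperon loop cannot restore the suppression. Put $\rho^2=0.1|D_1/D_0|^2=0.354$.
Then ${\cal R}\ge0.1$ is equivalent to
\begin{equation}
\big|(1-\rho^2)\hat J+N_1-\rho^2N_0\big|\ge\rho\,|N_0-N_1| .
\end{equation}
For $C\ge0$, the number $N_1-\rho^2N_0=(0.502+0.062i)C+0.782+0.808i$ has modulus at least
$0.49C+0.99$, as one sees by projecting on the direction $0.95+0.31i$. The right-hand side
is at most $0.27C+0.61$. Hence ${\cal R}\ge0.1$ for all $C\ge0$ and all complex $\hat J$
with $|\hat J|\le(1+C)/3$.

{\it A zero in the $\pi\pi$ amplitude.} Take $\zeta=-1$ and $J_l=0$, so that $h_2=0$.
Setting $F_1=0$ in $F=h+FGV$, we see that the isoscalar $\pi\pi$ amplitude vanishes when
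\begin{equation}
\frac{1-G_K\tilde V_{KK}}{G_K\tilde V_{K1}}=-\frac{h_K}{h_1}
=\frac{\sqrt3}2\,\frac{C+1}{C+3/2},\qquad
\tilde V_{Kl}=V_{Kl}+\frac{V_{K2}V_{2l}}{G_2^{-1}-V_{22}} .
\end{equation}
The left-hand side is real and continuous below the $K\bar K$ threshold. It equals 1.03,
0.82, 0.61, and 0.39 at 920, 930, 940, and 950~MeV. For $C\ge0$ the right-hand side lies
between 0.577 and 0.866, so a zero always exists in this range. Interpolation places it
between 928 and 942~MeV. For $\zeta=+1$ the two sources have the same sign and this zero is
absent. In the measured spectrum it will be filled in by the $\rho^0$, the $I=2$ wave, and
the baryon terms, so a partial wave analysis is needed to see it.

\section{Conclusions}

We have extended the amplitudes for $\Lambda_c\to pK^+K^-$, $p\pi^+\pi^-$, and their
coupled channels to include the rescattering of kaons emitted by hyperons. The
$\Lambda(1670)$ places a triangle singularity at the $K^+K^-$ threshold. Its contribution
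to the $f_0(980)$ and $a_0(980)$ line shapes is given by Eqs.~(\ref{eq:L}), (\ref{eq:LC}),
and (\ref{eq:F}), independently of the model for the weak vertex.

Within the $W$ emission model, the correct CKM sign gives the lower bound (\ref{eq:ratio})
on the isovector intensity and a zero of the isoscalar $\pi\pi$ amplitude near 935~MeV.
These two results could be changed by $W$ exchange or by large loops with nucleon
resonances.

We have not fitted the data, and the phase of $\epsilon$ is undetermined. Its modulus and
phase can be obtained from the interference of the $\Lambda(1670)$ band with the $K^+K^-$
$s$-wave. A measurement of the $\pi^+\pi^-$ distribution near 987~MeV with a resolution of
a few MeV, at LHCb or Belle~II, would then test Eq.~(\ref{eq:F}).

\end{document}
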